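\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cz}{\mathcal Z}

\title{A parity proof of the tree version of K\"onig's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aharoni, Berger and Ziv extended K\"onig's theorem to hypergraphs whose
edges consist of a point and a subtree of a fixed tree. We give a short
direct proof, which needs no extension of Hall's theorem and no result
from topology. It starts from all the ways of choosing the point or the
tree from each edge of a maximum matching, and reaches a covering by
exchanges that preserve a parity.
\end{abstract}

\maketitle

\section{Matchings and coverings in point-tree hypergraphs}

Let $T$ be a finite tree and $X$ a finite set disjoint from $V(T)$. The
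elements of $X$ are called {\em points}. A {\em point-tree hypergraph} is a
set $H$ of edges $e=\{x(e)\}\cup V(t(e))$, where $x(e)$ is a point and
$t(e)$ is a non-empty subtree of $T$. The largest size of a {\em matching},
that is, of a set of pairwise disjoint edges, is denoted by $\nu(H)$. By
$\sigma(H)$ we denote the least number of sets, each of the form $\{x(e)\}$
or $V(t(e))$ with $e\in H$, whose union meets every edge of $H$.

The main result of Aharoni, Berger and Ziv \cite{abz} is:

\begin{theorem}
\label{main}
Every point-tree hypergraph $H$ satisfies $\sigma(H)\le\nu(H)$.
\end{theorem}

When each $t(e)$ is a single vertex, this is K\"onig's theorem.

The proof in \cite{abz} has three ingredients. The first is the Hall-type
theorem of Aharoni and Haxell \cite{ah}, which comes from Sperner's lemma
and a special triangulation. The second is the passage to its deficiency
version, and the third is the equality of width and matching width for
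families of subtrees. The shortest route known to us is due to Meshulam, and
follows the same plan. It uses his homological Hall theorem
\cite{clique,domination}, again in deficiency form, and his theorem on the
vanishing of homology for independence complexes of chordal graphs
\cite{domination}. The homological Hall theorem has an elementary proof
\cite[Proposition 2.6]{dgmm}, in which a chain is constructed inductively
for every subset of $X$.

The proof below needs neither a Hall-type theorem nor a deficiency argument,
and there is no induction on subsets of $X$ or on subfamilies of trees. It
makes a single extremal choice, and it quotes no other result.

We work with subsets $S$ of the disjoint union $X\cup H$, and abbreviate
$S\cup\{u\}$ and $S\setminus\{u\}$ to $S+u$ and $S-u$. Such a set
{\em misses} an edge $e$ if $x(e)\notin S$ and $t(e)$ is disjoint from $t(f)$
for every edge $f\in S$. (So an edge in $S$ does its covering by its tree
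alone.) We call $S$ {\em independent} if $S-e$ misses $e$ for every edge
$e\in S$. Subsets of independent sets are independent. If an independent set
$S$ misses $e$, then $e\notin S$ and $S+e$ is independent. For a matching $M$
put $x(M)=\{x(e): e\in M\}$.

We shall prove a somewhat stronger statement than Theorem \ref{main}.

\begin{theorem}
\label{strong}
Let $M$ be a matching in a point-tree hypergraph $H$, and suppose that no
matching $M'$ satisfies $x(M')\supsetneq x(M)$. Then some independent set
$S\subseteq x(M)\cup H$ of size $|M|$ misses no edge of $H$.
\end{theorem}

To obtain Theorem \ref{main}, take $M$ of size $\nu(H)$. The points in $S$,
together with the trees of the edges in $S$, then form the required covering.

\section{An exchange argument}

Let $M$ be as in Theorem \ref{strong}, and write $A=x(M)$ and $k=|M|=|A|$.
If $k=0$ then $H$ is empty, so assume that $k\ge1$. In this section a
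{\em $j$-set} is a subset of $A\cup H$ of size $j$. Call a $k$-set $N$
{\em full} if it is a matching in $H$ with $x(N)=A$. A family $\cz$ of
independent $k$-sets is {\em good} if it has the following two properties:

\medskip
\noindent
(P1)~~Every $(k-1)$-set is contained in an even number of members of $\cz$.

\noindent
(P2)~~The number of full members of $\cz$ is odd.
\medskip

In particular, a good family is non-empty. Good families exist: take the
$2^k$ sets obtained by choosing one element from each of the pairs
$\{x(e),e\}$, $e\in M$. These sets are independent, and the only full one is
$M$. A $(k-1)$-set contained in one of them avoids exactly one pair, and so
is contained in exactly two of them.

\begin{lemma}
\label{exchange}
Let $Q$ be an independent $(k+1)$-set, and let $\partial Q$ be the family of
its $k$-subsets. If $\cz$ is good, then so is the symmetric difference
$\cz\,\triangle\,\partial Q$.
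\end{lemma}

\begin{proof}
Every $(k-1)$-set lies in either none or two of the members of $\partial Q$,
so (P1) is preserved. For (P2), suppose that $Q=N+q$ with $N$ full. Since $Q$
is independent and $x(N)=A$, the element $q$ is not a point. It is therefore
an edge, whose tree is disjoint from the trees of $N$. We have $x(q)\in A$,
for otherwise $Q$ would be a matching with $x(Q)\supsetneq A$. Hence
$x(q)=x(e)$ for exactly one $e\in N$, and the full subsets of $Q$ are
precisely $Q-q$ and $Q-e$. Thus $\partial Q$ has either no full member or two.
\end{proof}

We next define an order which tells us what exchange to make. Choose a root
of $T$, and call the vertex of a subtree nearest to the root its {\em top}.
Order $A\cup H$ linearly, putting the points first, and then the edges $e$ by
non-increasing distance of the top of $t(e)$ from the root. For edges $w,s,v$
we then have:
\begin{equation}
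\label{tree}
\text{if $w\le s$, $w\le v$ and $t(w)$ meets both $t(s)$ and $t(v)$,
then $t(s)$ meets $t(v)$.}
\end{equation}
Indeed, the path to the root from a common vertex of $t(w)$ and $t(s)$ stays
in $t(s)$ up to the top of $t(s)$, and reaches the top of $t(w)$ no later. So
$t(s)$ contains the top of $t(w)$, and for the same reason so does $t(v)$.

For a set $S\subseteq A\cup H$, a point $a\in A$ and an edge $e$, let
\[
c_S(a)=\begin{cases}0&\text{if } a\notin S,\\ 1&\text{if } a\in S,\end{cases}
\qquad\qquad
c_S(e)=\begin{cases}0&\text{if } e\in S,\\
1&\text{if $S$ misses $e$},\\
2&\text{otherwise.}\end{cases}
\]
Write $S'\prec S$ if $c_{S'}$ is smaller than $c_S$ at the first element of
$A\cup H$ where the two differ. Since $c_S$ determines $S$, this is a linear
order. The theorem will follow from:

\begin{lemma}
\label{descent}
Let $S$ be the $\prec$-greatest member of a good family. Suppose that $S$
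misses some edge, and let $v$ be the first such edge. Then $S+v-s\prec S$ for
every $s\in S$.
\end{lemma}

\begin{proof}
If $s$ is a point, then the only value to change at a point is the one at
$s$, which drops from $1$ to $0$, and we are done.

So let $s$ be an edge, and put $R=S-s$. Then $R$ misses both $s$ and $v$. Let
$w$ be the first edge missed by $R$, so that $w\le s$ and $w\le v$. Observe
that
\begin{equation}
\label{agree}
\text{if $R$ misses an edge $u$, then $c_{R+u}$ and $c_R$ agree before $w$.}
\end{equation}
At points this is clear. An edge $e<w$ is different from $u$ and is missed by
neither $R$ nor $R+u$, so both values are $0$ if $e\in R$, and both are $2$
if not.

By (\ref{agree}), applied to $u=s$ and to $u=v$, it is enough to show that
$c_{R+v}(w)<c_S(w)$. There are three cases.

If $c_S(w)=2$, then $R$ misses $w$ and $S$ does not, so $t(w)$ meets $t(s)$.
As $t(s)$ and $t(v)$ are disjoint, (\ref{tree}) shows that $t(w)$ is disjoint
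from $t(v)$. Hence $c_{R+v}(w)=1$.

If $c_S(w)=1$, then $S$ misses $w$, so $w=v$ by the choice of $v$. Hence
$c_{R+v}(w)=0$.

The case $c_S(w)=0$, in which $w=s$, cannot occur. By (P1), the family has a
second member $R+u$ containing $R$, with $u\ne s$. If $u$ is a point, then
$R+u$ has the points of $S$ and one more, so $R+u\succ S$. If $u$ is an edge,
then $R$ misses $u$, and $c_{R+u}(w)>0$ because $w\notin R+u$; so
$R+u\succ S$ by (\ref{agree}). Either way $S$ is not the greatest member.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Choose a good family $\cz$ whose greatest member $S$ is as small as possible
in the order $\prec$. Suppose that $S$ misses an edge, and let $v$ be the
first one. By Lemma \ref{exchange} the family
$\cz\,\triangle\,\partial(S+v)$ is good. It does not contain $S$, and each of
its members either belongs to $\cz$ or has the form $S+v-s$ with $s\in S$. By
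Lemma \ref{descent}, all its members are therefore smaller than $S$, against
the choice of $\cz$. So $S$ misses no edge.
\end{proof}

Several of the devices used above are borrowed. In topological language,
(P1) says that $\cz$ is a cycle modulo $2$, and (P2) certifies that it is not
a boundary. The ``none or two'' count in Lemma \ref{exchange} is the one from
the usual proof of Sperner's lemma. Our independent sets are formed by adding
one new vertex for each colour class, as in \cite{bvt}, and the initial good
family is a {\em cross-cycle}, the cycle defined by an induced matching (see
\cite{adamaszek}). Property (\ref{tree}) is the standard perfect elimination
ordering for intersection graphs of subtrees (see \cite{gavril}). Adding the
first missed edge is in the spirit of the matching trees of \cite{bln}. The
closest relatives of Lemma \ref{descent} are the shellability of independence
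complexes of chordal graphs \cite{vtv} and the acyclic matchings on these
complexes in \cite{bmm}. A lexicographic extremal choice, of a different
kind, was used for hypergraph matchings by Haxell \cite{haxell}. What we have
not seen elsewhere is the use of the cross-cycle of a maximum matching, which
takes the place of both the Hall-type theorem and the deficiency argument.

\section{Disjoint representatives for families of trees}

The Hall-type statement through which the earlier proofs pass can now be read
off from Theorem \ref{strong}. As in \cite{abz}, the {\em independent width}
$iw(K)$ of a family $K$ of subtrees is the least number of pairwise disjoint
members of $K$ whose union meets every member of $K$.

\begin{corollary}
Let $K_1,\ldots,K_n$ be families of non-empty subtrees of $T$, and let
$0\le d\le n$ be an integer. If
$iw(\bigcup_{i\in I}K_i)\ge|I|-d$ for every $I\subseteq\{1,\ldots,n\}$, then
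some $n-d$ of the families have pairwise disjoint representatives.
\end{corollary}

\begin{proof}
Take $X=\{1,\ldots,n\}$, regarded as disjoint from $V(T)$, and let $H$ consist
of the edges $\{i\}\cup V(t)$ with $t\in K_i$. Let $S$ be given by Theorem
\ref{strong} for a maximum matching, and put $I=X\setminus S$ and
$K=\bigcup_{i\in I}K_i$. Since $S$ is independent, the trees of its edges are
pairwise disjoint members of $K$. Since $S$ misses no edge, their union meets
every member of $K$. Therefore
\[
\nu(H)=|S\cap X|+|S\cap H|\ge(n-|I|)+iw(K)\ge n-d. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{adamaszek}
M. Adamaszek, Special cycles in independence complexes and superfrustration
in some lattices, arXiv:1109.4914.

\bibitem{abz}
R. Aharoni, E. Berger and R. Ziv, A tree version of K\"onig's theorem,
{\em Combinatorica} {\bf 22} (2002), 335--343.

\bibitem{ah}
R. Aharoni and P. Haxell, Hall's theorem for hypergraphs,
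{\em J. Graph Theory} {\bf 35} (2000), 83--88.

\bibitem{bmm}
S. Barik, A. Mondal and S. Mukherjee, A recursive construction of an acyclic
matching on the independence complex of a graph with a simplicial vertex,
arXiv:2604.12606.

\bibitem{bvt}
J. Biermann and A. Van Tuyl, Balanced vertex decomposable simplicial
complexes and their $h$-vectors, {\em Electron. J. Combin.} {\bf 20}(3)
(2013), P15.

\bibitem{bln}
M. Bousquet-M\'elou, S. Linusson and E. Nevo, On the independence complex of
square grids, {\em J. Algebraic Combin.} {\bf 27} (2008), 423--450.

\bibitem{dgmm}
J. A. De Loera, X. Goaoc, F. Meunier and N. Mustafa, The discrete yet
ubiquitous theorems of Carath\'eodory, Helly, Sperner, Tucker, and Tverberg,
{\em Bull. Amer. Math. Soc.} {\bf 56} (2019), 415--511; arXiv:1706.05975.

\bibitem{gavril}
F. Gavril, The intersection graphs of subtrees in trees are exactly the
chordal graphs, {\em J. Combin. Theory Ser. B} {\bf 16} (1974), 47--56.

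\bibitem{haxell}
P. Haxell, A condition for matchability in hypergraphs,
{\em Graphs Combin.} {\bf 11} (1995), 245--248.

\bibitem{clique}
R. Meshulam, The clique complex and hypergraph matching,
{\em Combinatorica} {\bf 21} (2001), 89--94.

\bibitem{domination}
R. Meshulam, Domination numbers and homology,
{\em J. Combin. Theory Ser. A} {\bf 102} (2003), 321--330.

\bibitem{vtv}
A. Van Tuyl and R. H. Villarreal, Shellable graphs and sequentially
Cohen--Macaulay bipartite graphs,
{\em J. Combin. Theory Ser. A} {\bf 115} (2008), 799--814.

\end{thebibliography}

\end{document}
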